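# Vicinal Surfaces, Finite Bunches and Absence of Phase Separation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a vicinal surface whose steps repel as $g/r^2$, $g>0$, never separates into two orientations, whatever the finite-range interactions among the steps. At most $\exp({\rm const}/g)$ steps can bind together. The cubic term of the free energy stays positive even at a transition, so that there is no tricritical point. Away from transitions, the small-angle free energy is shown to be that of fractional-statistics particles made of $n$ steps each, and for every $g$ the integer $n$ can be arbitrarily large. The conjectured classification by four fixed lines is thus replaced, for $g>0$, by a proved classification of the small-angle phases by the pair $(g,n)$.

---

When a crystal is cut slightly away from one of its facets, the misorientation is taken up by monatomic steps lying between flat terraces [1]. The slope of such a vicinal surface is proportional to the step density $\rho$. Its equilibrium properties follow from the free energy $f(\rho)$ of the wandering steps, which for repelling steps contains a term in $\rho$ and a term in $\rho^3$ [2]. If $f$ has a straight portion, the surface breaks up into macroscopic regions of two different slopes.

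Real steps repel elastically as $r^{-2}$ at large distance, but they may attract at short distance. Cooled Si(113) appears to separate into flat and densely stepped regions below a tricritical point [3]. For other miscut directions it shows double, triple and quadruple steps [4]. Which of these behaviors can the competition of the two forces produce?

Two answers have been given. In the continuum theories of Ref. [5], the binding transition of two steps is a tricritical point at which phase separation sets in. Bhattacharjee and Mukherji [6] included a three-step coupling and found four renormalization-group fixed lines. They conjectured that these account for every vicinal surface, with the strength $g$ of the inverse-square interaction fixing the universality class. Shenoy, Zhang and Saam [7] instead found finite bunches in a lattice model with a nearest-neighbor attraction, and attributed them to the lattice. They solved the dilute limit for straight steps, where the bunch size grows exponentially with the attraction, and treated small fluctuating bunches numerically. By assuming that tightly bound bunches act as structureless lines, they also obtained the free energy that appears as Eq. (5) below.

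That long-range repulsion breaks coexisting phases into domains was argued heuristically by Marchenko [8] and, more generally, by Spivak and Kivelson [9]. The closest theorem is that of Biskup, Chayes and Kivelson [10]: a $d$-dimensional Ising model with a repulsion $r^{-s}$, $d<s\le d+1$, has no spontaneous magnetization. It concerns zero field, and its proof uses spin reversal, which has no counterpart for steps. The rigorous dilute-gas expansion of Ref. [11] requires purely repulsive potentials decaying much faster than $r^{-2}$. Our purpose is to settle the question for fluctuating steps with arbitrary finite-range interactions, without perturbation theory.

We take the steps to be identical elastic strings that cannot come closer than one atomic spacing, our unit of length. In a cross section they lie at $x_1<\dots<x_N$. The terrace widths are $r_i=x_{i+1}-x_i>1$, and the total width is $L=x_N-x_1$. For infinitely long steps, the free energy per unit length is the ground-state energy of

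$$
H_N=-\frac12\sum_i\frac{\partial^2}{\partial x_i^2}+\sum_{i<j}\frac{g}{(x_j-x_i)^2}+\sum_{m=1}^{q}\sum_i U_m(r_i,\dots,r_{i+m-1}).\tag{1}
$$

Temperature and stiffness are absorbed in the couplings, and $g>0$ is normalized as in Ref. [6]. The $(m+1)$-step potential $U_m$ is any bounded function that vanishes when one of its arguments exceeds a range $a>1$. Because of the hard core, every bounded finite-range interaction has this form. The attraction acting across one terrace is at most $A=\sum_m m\,\sup\max(-U_m,0)$. We remove the center of mass, so that $H_1=0$ and wave functions are real functions of the $r_i$ vanishing at $r_i=1$. Operator inequalities refer to expectation values, and ${\bf 1}(\cdot)$ is an indicator function. The letters $C$ and $\delta$ denote positive constants that may change from line to line.

We control the density by a lateral pressure $p>0$. Let $G_N(p)$ be the bottom of the spectrum of $h_N=H_N+pL$, and let $E_N=G_N(0)$. The chemical potential $\mu(p)=\lim G_N(p)/N$ is concave, and its slope is the mean terrace width $1/\rho$. Omitting the free energies of the facet and of isolated steps, we have

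$$
f(\rho)=\sup_{p>0}\,[\rho\,\mu(p)-p].\tag{2}
$$

Two stepped phases coexist if $\mu$ has a kink. A stepped phase coexists with the facet if $\mu'(0^+)$ is finite.

Put $\mu_0=\inf_N E_N/N$ and $Q_N=H_N-N\mu_0\ge0$. The smallest $N$ that attains this infimum is the *bunch size* $n$. We call a surface *off transition* if, for every $N>n$ and every $R$, there is a $\delta>0$ with

$$
Q_N\ge\delta\,{\bf 1}(L\le R).\tag{3}
$$

When this fails, an arbitrarily weak extra attraction among $N$ steps increases the bunch size.

Our results are the following.

(a) No group of more than $k$ steps is bound, so that $n$ exists and $n\le k$. Moreover, for all densities and couplings,

$$
f(\rho)\ge\mu_0\rho+c\rho^3,\qquad k=\Big\lfloor \exp\Big(1+\frac{1+Aa^2}{g}\Big)\Big\rfloor,\tag{4}
$$

with an explicit $c>0$. The exponential dependence on $A/g$ is attained.

(b) The free energy $f$ is strictly convex. *No two orientations coexist, at any density or temperature.* This excludes the coexistence curves and the tricritical point of Refs. [5,6].

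(c) Every surface that is off transition has

$$
f(\rho)=\mu_0\rho+B_n\rho^3+o(\rho^3),\qquad B_n=\frac{\pi^2\lambda_n^2}{6n^4},\qquad \lambda_n=\frac{1+\sqrt{1+4n^3g}}{2}.\tag{5}
$$

Infinitely many $n$ occur for each $g$, so $g$ alone does not determine the universality class.

(d) For $g>3/5$, a sufficiently strong and wide three-step repulsion leaves only $n=1$ and $n=2$. The two-step binding point is then a pure pairing transition.

To our knowledge (a), (b) and (d) are new for fluctuating steps. In (c) the formula is that of Ref. [7]. What we add is the proof that no other behavior is possible, however loosely the bunches are bound.

We need one way of joining groups of steps and one way of cutting them. The second rests on the localization formula [12], valid for real Lipschitz functions with $\sum_M J_M^2=1$:

$$
h_N=\sum_M J_Mh_NJ_M-\frac12\sum_M|\nabla J_M|^2.\tag{6}
$$

To join, place copies of an $M$-step state side by side. Give each terrace between two copies the free ground-state wave function of the interval $[\ell,2\ell]$, with $\ell\ge a$. We have $\partial/\partial x_i=\partial/\partial r_{i-1}-\partial/\partial r_i$, and cross terms vanish for a product of real factors. The kinetic energies therefore add, each junction contributing $\pi^2/\ell^2$. No $U_m$ acts across a junction, and copies $j$ places apart interact with energy at most $gM^2/(j\ell)^2$. The cost per copy is thus at most $CM^2/\ell^2+2p\ell$. Choosing $\ell=(M^2/p)^{1/3}$ gives

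$$
\mu(p)\le \frac{G_M(p)}{M}+C\,p^{2/3}M^{-1/3}\qquad(M^2\ge pa^3).\tag{7}
$$

Leftover steps cost a bounded amount. Read with $\limsup G_N/N$ on the left, Eq. (7) therefore also proves that the limit $\mu(p)$ exists, and that $\mu(0^+)=\mu_0$.

To cut at the terrace $r_M$, drop the kinetic energy of the relative motion of the two groups, and drop $pr_M$. This gives $h_N\ge h_M+h'_{N-M}+I_M$. The prime refers to the right-hand group, and $I_M$ is the interaction across the cut. It obeys

$$
I_M\ge\sum_{i\le M<j}\frac{g}{(x_j-x_i)^2}-A\,{\bf 1}(r_M\le a).
$$

No single cut need be favorable, so we average over cuts, as is done in bounding the size of ions and nuclei [13]. For an inverse-square force the useful weight is $r_M^2$.

Take any window of $\nu$ consecutive terraces. Put $S^2=\sum r_M^2$ and $J_M=r_M/S$, with $M$ running over the window. Since $|\nabla r_M|^2=2$, the error term in Eq. (6) is

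$$
\frac{\sum_M|\nabla r_M|^2-|\nabla S|^2}{2S^2}\le\frac{\nu}{S^2}.
$$

For two steps with $d$ terraces between them, the Schwarz inequality gives $\sum_{i\le M<j}r_M^2\ge(x_j-x_i)^2/d$. The window contains $\nu+1-d$ such pairs. Hence, *in every configuration*,

$$
\sum_M r_M^2I_M\ge g\sum_{d=1}^{\nu}\frac{\nu+1-d}{d}-\nu Aa^2 .\tag{8}
$$

The sum over $d$ is at least $\nu[\ln(\nu+1)-1]$. We obtain the basic inequality

$$
h_N\ge\sum_MJ_M\,(h_M+h'_{N-M})\,J_M+\frac{c_\nu}{S^2},\qquad
c_\nu=\nu\big\{g[\ln(\nu+1)-1]-1-Aa^2\big\}.\tag{9}
$$

Let us now prove (a). The $k$ of Eq. (4) makes $c_k>0$. For $N>k$, Eq. (9) with $\nu=k$ gives $G_N\ge\min_M(G_M+G_{N-M})$. At $p=0$ this says that the $N$ steps are not bound, and by iteration $\mu_0$ is attained at some $n\le k$. The window can be placed anywhere. Cutting off blocks repeatedly from the left, we get for any $M_0\ge1$

$$
\mu(p)\ge\min_{M_0\le M<M_0+k}\frac{G_M(p)}{M}.\tag{10}
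$$

Since $S\le L$, Eq. (9) also gives $Q_M\ge c_k/L^2$ for $M>k$. Therefore $G_M(p)-M\mu_0\ge\min_L(c_k/L^2+pL)$. Taking $M_0=k+1$, so that $M\le 2k$, we find

$$
\mu(p)-\mu_0\ge\min_{v>0}\Big(\frac{c}{v^2}+pv\Big)=3\Big(\frac{cp^2}{4}\Big)^{1/3},\qquad c=\frac{c_k}{(2k)^3}.
$$

The transform (2) turns this into Eq. (4). In particular $\mu'(0^+)=\infty$, and no stepped phase coexists with the facet.

To see that large bunches do occur, keep only a square well, $U_1=-A\,{\bf 1}(r\le a)$. Join two $n$-step states by a terrace in the free ground state of $[1,a]$. At most $d$ pairs of $d$th neighbors straddle this terrace, each at distance at least $d$. Thus $E_{2n}\le2E_n-A+\pi^2/(a-1)^2+g(1+\ln2n)$. But $E_{2n}\ge2n\mu_0=2E_n$, and so

$$
\ln 2n\ge\frac{A-\pi^2/(a-1)^2}{g}-1 .\tag{11}
$$

For a deep well, $\ln n$ therefore lies between two multiples of $A/g$. The divergence as $g\to0$ shows that $g>0$ is essential.

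We turn to (b). The idea is that of Refs. [8–10]: alternating domains gain a logarithm that outweighs the cost of their walls. We must carry it out without a symmetry between the phases and without any knowledge of their correlations.

Suppose that $\mu$ has a kink at $p>0$, with left and right slopes $v_1>v_2$. Approach $p$ from the left ($\alpha=1$) or the right ($\alpha=2$) through points where $\mu$ is differentiable, letting $N$ grow fast enough. Derivatives of concave functions converge at such points. We thus get two sequences of ground states with

$$
\langle L\rangle/N\to v_\alpha,\qquad \langle H_N\rangle/N\to\mu(p)-pv_\alpha .
$$

The mean terrace width is bounded. Along a subsequence, the distribution of the terraces seen from a randomly chosen step therefore converges to a shift-invariant distribution $P_\alpha$ of infinite sequences $(r_i)$. We write $z_d=r_1+\dots+r_d$.

Choose at random a block of $M$ consecutive steps, and let $\varphi_\alpha^2$ be the probability density of its terraces. By the Schwarz inequality, neither integrating out variables nor averaging densities can raise the kinetic energy of the square root of a density [14]. The kinetic energy of $\varphi_\alpha$ is therefore asymptotically at most that of $M$ average steps. The block contains only $M-d$ pairs of $d$th neighbors, and it lacks at most $m$ of the terms $U_m$. Hence

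$$
\limsup\,\langle\varphi_\alpha|H_M|\varphi_\alpha\rangle\le M[\mu(p)-pv_\alpha]-g\sum_{d<M}d\,\langle z_d^{-2}\rangle_\alpha+C,\tag{12}
$$

where $\langle\cdot\rangle_\alpha$ refers to $P_\alpha$ and $C$ is independent of $M$. Likewise, the mean width of the block is asymptotically at most $Mv_\alpha$.

We first check that no width is lost in the limit. Fatou's lemma gives $\langle r\rangle_\alpha\le v_\alpha$. The $\varphi_\alpha$ have bounded kinetic energy and bounded mean width, so a subsequence converges in norm. The limit has the terrace distribution of $P_\alpha$ and, by lower semicontinuity, still obeys Eq. (12). As a trial state it gives $G_M(p)\le M\mu(p)+Mp(\langle r\rangle_\alpha-v_\alpha)+C$. Dividing by $M$ and letting $M\to\infty$, we conclude that $\langle r\rangle_\alpha=v_\alpha$.

Now mix the two phases. Put $\varphi^2=(\varphi_1^2+\varphi_2^2)/2$ and $P=(P_1+P_2)/2$, and join copies of $\varphi$ with $\ell=a$. Copies $j\ge2$ places apart are at distance at least $(j-1)M$, so their interactions cost a bounded amount per copy, as do the junctions. The energy per copy cannot be less than $M\mu(p)$. The logarithmic gain in Eq. (12) must therefore be repaid by the interaction of adjacent copies:

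$$
\sum_{d<M}d\,\langle z_d^{-2}\rangle\le\sum_{i,j=0}^{M-1}\big\langle(y_i+z_j+1)^{-2}\big\rangle+C .\tag{13}
$$

Here $z_j$ is drawn from $P$, and $y_i$ is the sum of $i$ terraces, counted leftward, in an *independent* sample of $P$.

By Birkhoff's ergodic theorem, $z_j/j\to w$ and $y_i/i\to w'$ almost surely, where $w$ and $w'$ are independent and identically distributed. For each sample,

$$
\sum_{d<M} d\,z_d^{-2}\sim\frac{\ln M}{w^2},\qquad \sum_{i,j<M}(y_i+z_j+1)^{-2}\sim\frac{\ln M}{ww'} .
$$

Because of the hard core, both sums are at most $1+\ln 2M$. We may therefore divide Eq. (13) by $\ln M$ and use bounded convergence. The result is $\langle w^{-2}\rangle\le\langle w^{-1}\rangle^2$, so $w$ is almost surely constant under $P$. But its mean is $v_1$ under $P_1$ and $v_2$ under $P_2$. This contradiction shows that $\mu$ has no kink. Together with $\mu'(0^+)=\infty$, it proves (b).

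For (c) we must show that bunches neither merge nor regroup at low pressure. If $N=Kn$ with $K\ge2$, let $t=\min(r_n,r_{2n},\dots,r_{(K-1)n})$. We claim that, off transition,

$$
Q_N\ge\delta\quad(n\nmid N),\qquad\qquad Q_N\ge\frac{\delta}{t^2}\quad(N=Kn,\ K\ge2).\tag{14}
$$

Here, and through Eq. (20), constants may depend on $N$. For $N<n$ the claim follows from the definition of $n$. For $N>n$ we use induction. With all terraces in the window, $S^2\ge L^2/N$, and Eq. (9) gives

$$
Q_N\ge\sum_MJ_M(Q_M+Q'_{N-M})J_M-\frac{C}{L^2}.\tag{15}
$$

If $n\nmid N$, every cut leaves a group whose size is not a multiple of $n$. Then $Q_N\ge\delta-C/L^2\ge\delta/2-C\,{\bf 1}(L\le R)$ for some $R$. Adding a multiple of Eq. (3) proves the claim.

If $N=Kn$, the induction hypothesis bounds $Q_M+Q'_{N-M}$ below by $\delta\,{\bf 1}(r_{bn}\le a\text{ for some }bn\ne M)$, whether or not $n$ divides $M$. When $t\le a$, this indicator can vanish only at the cut with $r_M=t$, whose weight is at most $a^2/S^2$. Therefore

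$$
Q_N\ge\delta\,{\bf 1}(t\le a)-\frac{C}{L^2}.\tag{16}
$$

We make the last term small with a logarithmic cutoff, a device familiar from few-body theory [15]. Let $\theta$ rise from $0$ to $\pi/2$, linearly in $\ln(L/t)$, as this variable goes from $Y$ to $2Y$. Use Eq. (6) with the two functions $\sin\theta$ and $\cos\theta$. Since $|\nabla\ln(L/t)|^2\le8/t^2$, the error is at most $\pi^2/(Yt)^2$. Apply Eq. (16) to the first piece, where $L\ge e^Yt$, and $Q_N\ge0$ to the second. This gives

$$
Q_N\ge\delta\,{\bf 1}(t\le a)-\delta\,{\bf 1}(L\le ae^{2Y})-\frac{Ce^{-2Y}+\pi^2/Y^2}{t^2}.\tag{17}
$$

On the other hand, cutting at all multiples of $n$ at once gives

$$
Q_N\ge\frac{g}{t^2}-KA\,{\bf 1}(t\le a).\tag{18}
$$

Add $\delta/(1+KA)$ times Eq. (18) to Eq. (17), and take $Y$ so large that the coefficient of $1/t^2$ is positive. The only negative term left is removed by adding a multiple of Eq. (3). This proves Eq. (14).

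We can now compare $N=Kn$ steps with $K$ Calogero–Sutherland particles of mass $n$,

$$
H^{\rm CS}_K=-\frac1{2n}\sum_b\frac{\partial^2}{\partial X_b^2}+\sum_{b<b'}\frac{n^2g}{(X_{b'}-X_b)^2},\qquad X_1<\dots<X_K,\tag{19}
$$

with wave functions vanishing at contact. By scaling, the ground-state energy of $H_K^{\rm CS}+p(X_K-X_1)$ has the form $\gamma_Kp^{2/3}$. We show that

$$
\lim_{p\to0}\ p^{-2/3}\,[G_{Kn}(p)-Kn\mu_0]=\gamma_K .\tag{20}
$$

For the lower bound, let $X_b$ be the center of the $b$th group of $n$ steps. The kinetic energy separates exactly into internal and center-of-mass parts, and each internal Hamiltonian is at least $n\mu_0$. By convexity of $r^{-2}$, two groups repel at least as strongly as in Eq. (19). Also $L\ge X_K-X_1$. On states supported in $t\ge a$, no $U_m$ acts between groups, so on them $h_N-N\mu_0\ge\gamma_Kp^{2/3}$.

Now let $\theta$ rise from $0$ to $\pi/2$, linearly in $\ln t$, between $t=a$ and $t=R$. Then $\cos^2\theta\le R^2/t^2$, and Eq. (6) gives

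$$
h_N-N\mu_0\ge\gamma_Kp^{2/3}-\Big[\gamma_Kp^{2/3}R^2+\frac{\pi^2}{4\ln^2(R/a)}\Big]\frac1{t^2}.
$$

By Eq. (14), $1/t^2\le(h_N-N\mu_0)/\delta$. The bracket tends to zero when $p\to0$ and then $R\to\infty$, which proves the lower bound.

For the upper bound with $n\ge2$, note that Eq. (15) gives $Q_n\ge\delta-C/L^2$. The continuous spectrum is determined by states supported at large $L$ (Persson's theorem [12]). It thus starts above $E_n$, and $H_n$ has a normalizable ground state $\psi$. Multiply $\psi$ by a smooth cutoff $\zeta$ that falls from $1$ to $0$ between $L=D/2$ and $L=D$. The extra energy is $\frac12\int|\nabla\zeta|^2\psi^2=o(D^{-2})$. For $n=1$ no internal state is needed.

Take $D=\eta p^{-1/3}$. Multiply $K$ such bunches by a compactly supported, nearly optimal trial function for $\gamma_K$, dilated by $p^{-1/3}$. For small $\eta$ and $p$ the bunches are more than $a$ apart. Distances between their steps then differ from distances between their centers by a relative amount $O(\eta)$. Letting $p\to0$, then $\eta\to0$, and then optimizing the trial function proves Eq. (20).

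It remains to find $\gamma_K$ for large $K$. On a ring of length $\ell$, with $X^{-2}$ replaced by $\sum_j(X+j\ell)^{-2}$, the exact ground-state energy of Eq. (19) is $n^3B_n(K^3-K)/\ell^2$ [16]. Let $e_K(\ell)$ be the lowest energy on the line among states with $X_K-X_1\le\ell$. The ring ground state is such a state, and dropping the images lowers its energy. Conversely, any such state fits on a ring of length $(1+\eta)\ell$, where the images add at most $C/(\eta\ell)^2$ per pair. Thus

$$
\frac{n^3B_n(K^3-K)}{(1+\eta)^2\ell^2}-\frac{CK^2}{\eta^2\ell^2}\le e_K(\ell)\le\frac{n^3B_nK^3}{\ell^2}.\tag{21}
$$

By Eq. (6), localizing $X_K-X_1$ in intervals of unit length costs an amount independent of $K$. Hence $\gamma_K=\inf_\ell[e_K(\ell)+\ell]+O(1)$, and Eq. (21) gives $\gamma_K/(Kn)\to3(B_n/4)^{1/3}$.

Insert Eq. (20) into Eqs. (7) and (10), let $p\to0$, and then let the block size grow. By Eq. (14), blocks whose size is not a multiple of $n$ do not attain the minimum in Eq. (10) at small $p$. The two bounds meet at

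$$
\mu(p)=\mu_0+3\,(B_np^2/4)^{1/3}+o(p^{2/3}).
$$

Since $\mu$ is concave, only small $p$ matter in Eq. (2) when $\rho$ is small. Equation (5) follows.

The proof of Eq. (14) used Eq. (3) for just one $R$ at each $N$, and Eq. (14) in turn implies Eq. (3) for all $R$. For $N>k$, Eq. (3) is automatic. Any surface can therefore be put off transition by adding, for $N=n+1,\dots,k$ in turn, an arbitrarily weak $N$-step repulsion of the required range. This changes neither $\mu_0$ nor $n$. By Eq. (11), arbitrarily large $n$ then occur off transition for every $g$. Their amplitudes all differ, because $B_n$ decreases strictly with $n$. This completes (c).

The Calogero–Sutherland gas is an ideal gas with fractional exclusion statistics [17]. The proposal of Ref. [6] that a vicinal surface realizes such a gas thus holds for the small-angle free energy of every phase. The particles, however, are bunches with statistics $\lambda_n$. In the language of that paper, each phase lies on the stable fixed line, but at the coupling $n^3g$ in place of $g$.

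Let us finally consider the regime to which Ref. [6] assigned Si(113): two steps near their binding threshold, a repulsive three-step coupling, and $g$ close to $3/4$. Take any surface with $g>3/5$ and add $v_3\sum_i{\bf 1}(r_i+r_{i+1}\le R)$. For $N\ge3$, cut at $M=1$ or $2$ with the modified weights

$$
J_M=s_M/S,\qquad s_M=\max(r_M-a,\sigma),\qquad S^2=s_1^2+s_2^2 ,
$$

where $0<\sigma\le1$ and $A\sigma^2\le1/10$. Put $u=s_1s_2/S^2\le1/2$. If both $s_M$ exceed $\sigma$, then $|\nabla S|^2=2-2u$ and the localization error is $(1+u)/S^2$. Otherwise it is at most $1/S^2$. The added term with $i=1$ belongs to both $I_1$ and $I_2$. The remainder in Eq. (9) can therefore be replaced by $v_3{\bf 1}(r_1+r_2\le R)+F/S^2$, with

$$
F=g\Big[\frac{s_1^2}{r_1^2}+\frac{s_2^2}{r_2^2}+\frac{S^2}{(r_1+r_2)^2}\Big]-1-u-\frac1{10}\sum_{M=1,2}{\bf 1}(r_M\le a).\tag{22}
$$

If both terraces become large, $F=g[2+1/(1+2u)]-1-u+o(1)$, and this is at least $(5g-3)/2+o(1)$. If one stays bounded while the other grows, then $u\to0$ and $\liminf F\ge2g-11/10$. Both bounds are positive for $g>3/5$, so $F\ge\delta$ once $r_1+r_2$ exceeds some $R$. Elsewhere $F>-2$ and $S^2\ge2\sigma^2$. Hence $v_3\ge(2+\delta)/(2\sigma^2)$ makes the remainder at least $\delta/S^2\ge\delta/L^2$ everywhere. The required $R$ and $v_3$ depend only on $g$, $A$ and $a$.

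It follows that $\mu_0=\min(0,E_2/2)$ and that Eq. (3) holds for all $N\ge3$. The only small-angle transition is the two-step binding point, where $n$ changes from $1$ to $2$. This proves (d). For $3/5<g<3/4$ the two-step binding is continuous [6], and we see that it need not be preempted by larger bunches, as it is in the model of Ref. [7]. At $g=3/4$ we have $\lambda_1=3/2$ and $\lambda_2=3$, so the cubic amplitude falls from $3\pi^2/8$ to $3\pi^2/32$, a factor of exactly four.

Within Eq. (1), an apparent coexistence such as that on Si(113) cannot be a true one. The large bunches proposed in Ref. [7] remain possible, and Eq. (11) shows that they need no lattice. Our proofs assume identical non-crossing steps with $g>0$. They exclude jumps in the density, but not every other singularity of the free energy. It would be useful to (*i*) measure the cubic amplitude on both sides of a pairing transition, since the ratio $\lambda_2^2/(16\lambda_1^2)$ depends on $g$ alone, (*ii*) find the amplitude exactly at a transition, where we have only the bound (4), and (*iii*) determine the smallest $g$ for which (d) holds. For $g<0$, which is possible on metals, the logarithm in Eq. (9) changes sign. Does a true tricritical point survive there?
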